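\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\THH}{\mathit{THH}}
\DeclareMathOperator{\coker}{coker}

\title[THH of the connective $K(1)$-local sphere]
{A short computation of topological Hochschild homology of the connective $K(1)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Angelini-Knoll's formula for the mod $(p,v_1)$
topological Hochschild homology of the connective $K(1)$-local sphere $j$ at odd
primes. The proof uses one long exact sequence and one spectral sequence with a
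single generating differential, and it does not assume the homology of $j$ or of
$\THH(j)$. For $p\ge 5$ we obtain the stated ring. For $p=3$ we determine all
products and show that they are not associative, so that the formula needs a
correction term at that prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Trace methods approach the algebraic K-theory of a ring spectrum through its
topological Hochschild homology. For the connective Adams summand $\ell$, Ausoni
and Rognes \cite{AuR} carried this out with coefficients in the Smith--Toda
complex $V(1)=S/(p,v_1)$, starting from work of McClure and Staffeldt \cite{MS}.
A natural next example is $j=\tau_{\ge 0}L_{K(1)}S$. At an odd prime $p$ this is
the $p$-complete image of $J$ spectrum. It is also $K(\F_r)_p$ for any prime power
$r$ that generates $\Z_p^\times$ topologically, so $V(1)_*\THH(j)$ is the
starting point for the iterated K-theory of these fields.

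Angelini-Knoll \cite{AK} computed $V(1)_*\THH(j)$ with a May-type spectral
sequence. He found its differentials by comparison with the comodule algebra
$H_*(\THH(j);\F_p)$, which had been determined by Angeltveit and Rognes
\cite{AnR}. H\"oning \cite{Ho2} gave a second proof for $p\ge5$. It runs two Brun
spectral sequences and also takes its last differential from the homology of
$\THH(j)$. The simplest earlier proof that we know is due to Lee and Levy
\cite{LL}. They filter $j$ as a ring spectrum, compute $\THH$ of the associated
graded ring, and obtain two of the differentials from the Adams--Novikov spectral
sequence. They also point out that $V(1)\wedge j$ is not associative at $p=3$, so
that their argument and that of \cite{AK} give only an associated graded ring
there. They leave the extension problem open.

The proof below starts from the ring $\THH_*(\ell;H\F_p)$ and has four steps.
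\begin{enumerate}
\item The only $k$-invariant of $V(1)\wedge j$ is a derivation $\theta$. Since
$V(1)_*\ell=\F_p$, this forces $\pi_*(H\F_p\wedge_j\ell)$ to be a divided power
algebra.
\item The spectral sequence of the map $j\to\ell$ then gives $\THH_*(j;H\F_p)$.
Its one generating differential is forced by connectivity.
\item A single value of $\theta$ remains to be found. It is nonzero because, in
the relevant range, the Steenrod algebra is generated by $\beta$, $P^1$ and $P^p$.
\item Reducing degrees modulo $2p$ solves the extension problems.
\end{enumerate}
In particular we compute no Hochschild homology of an associated graded ring, and
we run no B\"okstedt, May or Adams--Novikov spectral sequence.

To state the result, put $C=P(\mu_2)\otimes\Gamma(\sigma b)$ and consider the
graded-commutative $C$-algebra
\[
B=C\otimes\F_p\{1,\ \alpha_1,\ \lambda_1',\ \lambda_2\alpha_1,\
\lambda_2\lambda_1',\ \lambda_2\lambda_1'\alpha_1\}.
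\]
The degrees are determined by
\[
|\alpha_1|=2p-3,\quad |\sigma b|=2p^2-2p,\quad |\lambda_1'|=2p^2-2p+1,\quad
|\lambda_2|=2p^2-1,\quad |\mu_2|=2p^2 .
\]
Up to the order of the factors, the only nonzero products among the five basis
elements of positive degree are
\begin{equation}\label{eq:products}
\alpha_1\cdot\lambda_2\lambda_1'=\lambda_1'\cdot\lambda_2\alpha_1
=\lambda_2\lambda_1'\alpha_1 .
\end{equation}

\begin{thm}\label{thm:main}
For each odd prime $p$ there is an isomorphism of graded vector spaces
$V(1)_*\THH(j)\cong B$ with the following properties.
\begin{enumerate}
\item If $p\ge5$, it is an isomorphism of graded rings.
\item If $p=3$, it preserves the product of any two homogeneous classes that do
not both lie in $C\lambda_1'$, and $\lambda_1'\cdot\lambda_1'=0$. In particular it
is $C$-linear, and the six basis elements multiply as they do in $B$.
\end{enumerate}
\end{thm}

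In \cite{AK} an isomorphism of rings is asserted for $p=3$ as well. The exception
in part (2) cannot be removed, because that assertion is false. The remaining
products are as follows.

\begin{thm}\label{thm:three}
Let $p=3$ and let $\partial=\partial/\partial\mu_2\colon C\to C$. There is a sign
$\epsilon$ such that, for all $c,c'\in C$,
\[
(c\lambda_1')\cdot(c'\lambda_1')
=\epsilon\,(c'\,\partial c-c\,\partial c')\,(\sigma b)^2\,\lambda_2\alpha_1
\]
in $V(1)_*\THH(j)$. Hence
$\lambda_1'\cdot(\lambda_1'\cdot\mu_2)\ne0=(\lambda_1'\cdot\lambda_1')\cdot\mu_2$,
and the product is not associative.
\end{thm}

Section \ref{sec:exact} sets up the exact sequence and carries out the first step.
Section \ref{sec:thh} contains the other three. Its last subsection proves Theorem
\ref{thm:three} and is not needed for Theorem \ref{thm:main}.

\subsection{Notation and conventions}
The prime $p$ is odd, $q=2p-2$ and $H=H\F_p$. Homology and cohomology have
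coefficients in $\F_p$. We work in the $\infty$-category of spectra, and
commutative algebras are $E_\infty$-algebras. The spectra $j$ and $\ell$ are
$p$-complete, and we use the standard maps of commutative algebras
$j\to\ell\to H\Z_p\to H$. For a $j$-module $M$ we put
\[
H^j_*M=\pi_*(H\wedge_jM).
\]
Thus $H^j_*(j\wedge X)=H_*X$ and $H^j_*\THH(j)=\THH_*(j;H)$. Since $\pi_*H$ is a
field, $H^j_*$ has a K\"unneth isomorphism, and homotopy classes of $j$-linear
maps $M\to\Sigma^nH$ are the same as linear forms on $H^j_nM$.

The letters $E$, $P$ and $\Gamma$ denote exterior, polynomial and divided power
algebras over $\F_p$. So $\Gamma(x)$ has a basis $\gamma_k(x)$, $k\ge0$, with
$\gamma_k(x)\gamma_l(x)=\binom{k+l}{k}\gamma_{k+l}(x)$. The symbol $\doteq$ means
equality up to a unit of $\F_p$.

The proof of Theorem \ref{thm:main} uses the following classical facts.
\begin{itemize}
\item[(F1)] The unit $S_p\to j$ is an isomorphism on $\pi_n$ for $n<q$. The
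nonzero groups in this range are $\pi_0=\Z_p$ and $\pi_{q-1}=\Z/p\{\alpha_1\}$.
There is a fiber sequence $j\to\ell\to\Sigma^q\ell$. The complex $V(1)$ has cells
in dimensions $0,1,q+1,q+2$, and $V(1)\wedge\ell\simeq H$. See \cite{Ra}.
\item[(F2)] The Steenrod algebra is generated by $\beta$ and the $P^{p^i}$,
$i\ge0$. In degree $q$ it is spanned by $P^1$. As a module over it, $H^*\ell$ is
generated by $1\in H^0\ell$.
\item[(F3)] (McClure--Staffeldt \cite{MS}; see also \cite[\S2.2]{AHL}.) As a ring,
$\THH_*(\ell;H)\cong E(\lambda_1,\lambda_2)\otimes P(\mu_2)$, with
$|\lambda_i|=2p^i-1$ and $|\mu_2|=2p^2$.
\end{itemize}

\subsection{Acknowledgements}
Several ingredients come from earlier work. The answer, and the two differentials
that produce it, are Angelini-Knoll's. The exact sequence \eqref{eq:les} for
$\THH(j)$ appears in \cite{AK}, and as a multiplicative spectral sequence with two
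rows in \cite{Ho2}. The spectral sequence of Lemma \ref{lem:ss} is a form of
H\"oning's generalization \cite{Ho1} of a spectral sequence of Brun \cite{Br}; in
\cite{Ho2} it is applied to $j\to H\Z_p$, where we use $j\to\ell$. Proposition
\ref{prop:gamma} is a relative of Hill's computation of $\pi_*(H\wedge_jH)$
\cite{Hi} and of H\"oning's computation of $\pi_*(H\wedge_jH\Z_p)$ \cite{Ho2},
which also rests on a Leibniz rule. Lemma \ref{lem:sigma} is standard; compare
\cite[\S3]{LL}. The few Steenrod operations in $H_*j$ that we derive are known
\cite[Prop.~7.12]{AnR}, and the use of $P^1$ to detect the last differential goes
back to \cite{AK}. What is new is the way these pieces are combined, which makes
the large computations unnecessary, and Theorem \ref{thm:three}, which was
prompted by the remark of Lee and Levy.

\section{The exact sequence of $V(1)\wedge j$}\label{sec:exact}

Let $W=V(1)\wedge j$. Smashing the fiber sequence of (F1) with $V(1)$ shows that
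$\pi_*W$ is $\F_p$ in degrees $0$ and $q-1$ and is zero otherwise. Below degree
$q$ these groups agree with those of $j/p$, so they are generated by $1$ and
$\alpha_1$. The Postnikov tower of $W$ in $j$-modules is therefore a cofiber
sequence
\[
H\wedge S^{q-1}\xrightarrow{\ \iota\ }W\xrightarrow{\ \rho\ }H
\xrightarrow{\ \theta\ }\Sigma^qH,
\qquad \iota(1)=\alpha_1,\quad\rho(1)=1 .
\]
For each $j$-module $M$ we obtain a natural exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^j_{n-q+1}M\xrightarrow{\iota}V(1)_nM\xrightarrow{\rho}H^j_nM
\xrightarrow{\theta}H^j_{n-q}M\xrightarrow{\iota}V(1)_{n-1}M\to\cdots .
\end{equation}
We first describe the product on $V(1)$-homotopy in a way that covers $p=3$.

\begin{lem}\label{lem:product}
Up to homotopy there is a unique $j$-linear unital product $W\wedge_jW\to W$, and
it is commutative. For a commutative $j$-algebra $R$, the resulting product on
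$V(1)_*R=\pi_*(W\wedge_jR)$ satisfies
\[
\rho(x\cdot x')=\rho(x)\rho(x'),\qquad x\cdot\iota(y)=\iota(\rho(x)y)
\]
for $x,x'\in V(1)_*R$ and $y\in H^j_*R$.
\end{lem}

\begin{proof}
For any spectrum $X$ there is an exact sequence
\begin{equation}\label{eq:maps}
H^{q-1}X\to[X,W]\to H^0X\to H^qX .
\end{equation}
As $q\ge4$, neither $V(1)$ nor $V(1)\wedge V(1)$ has a cell of dimension $q-1$ or
$q$. So $j$-linear maps $W\to W$ and $W\wedge_jW\to W$ correspond bijectively to
their values on the bottom cell. The map $W\wedge_jW\to W$ with value $1$ is thus
unital and commutative, and it is the only unital one.

The first formula compares two $j$-linear maps $W\wedge_jW\to H$, and the second
compares two $j$-linear maps $W\wedge_jH\wedge S^{q-1}\to W$. In each case the
source has no homotopy below degree $n$ and the target has none above degree $n$,
where $n=0$ and $n=q-1$ respectively. It is therefore enough that the two maps
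agree on $\pi_n$, and they do by unitality.
\end{proof}

By uniqueness, this is the product induced by the ring spectrum $V(1)$ when
$p\ge5$, and it is the product used in \cite{AK} when $p=3$.

\begin{lem}\label{lem:theta}
For a commutative $j$-algebra $R$, the operation $\theta$ is a derivation of
$H^j_*R$. For a spectrum $X$, it acts on $H^j_*(j\wedge X)=H_*X$ as a unit
multiple of the dual $P^1_*$ of $P^1$.
\end{lem}

\begin{proof}
Let $m\colon H\wedge_jH\to H$ be the product. For the first claim we must show
that
\[
D=\theta m-m(\theta\wedge1)-m(1\wedge\theta)\colon H\wedge_jH\to\Sigma^qH
\]
is zero. The cofiber of $\rho$ is $\Sigma^qH$, so $H_nV(1)=H^j_nW\to H^j_nH$ is
onto for $n<q$. Hence $H^j_nH=0$ for $2\le n<q$. Since $q\ge4$, it follows that
\[
H^j_q(H\wedge_jH)=(H^j_qH\otimes1)\oplus(1\otimes H^j_qH).
\]
So it suffices to restrict $D$ along the two unit maps $H\to H\wedge_jH$. Both
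restrictions vanish because $\theta(1)=0$.

The class $\alpha_1\in\pi_{q-1}W$ comes from the sphere, so its Hurewicz image is
zero. Thus the spectrum $W$ is not $H\vee\Sigma^{q-1}H$, and $\theta$ is nonzero
as a map of spectra. By (F2) it is a unit multiple of $P^1$. The conjugate of
$P^1$ is $-P^1$, so the second claim follows.
\end{proof}

\subsection{The Adams summand as a $j$-algebra}
For $M=\ell$ the groups $V(1)_*M$ are known, and we can solve \eqref{eq:les} for
$H^j_*M$.

\begin{prop}\label{prop:gamma}
There is an isomorphism of rings $H^j_*\ell\cong\Gamma(x)$ with $|x|=q$.
\end{prop}

\begin{proof}
Since $V(1)_*\ell=\F_p$, the map $\theta\colon H^j_n\ell\to H^j_{n-q}\ell$ is
bijective for all $n>0$. Also $H^j_0\ell=\F_p$, and the negative groups vanish. So
$H^j_*\ell$ has a basis $\gamma_0=1,\gamma_1,\gamma_2,\dots$ with
$|\gamma_k|=kq$ and $\theta\gamma_k=\gamma_{k-1}$. For $k,l\ge1$, induction on
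$k+l$ and Pascal's rule give
\[
\theta(\gamma_k\gamma_l)=\gamma_{k-1}\gamma_l+\gamma_k\gamma_{l-1}
=\tbinom{k+l}{k}\gamma_{k+l-1}.
\]
Hence $\gamma_k\gamma_l=\binom{k+l}{k}\gamma_{k+l}$.
\end{proof}

\section{Topological Hochschild homology of $j$ with finite coefficients}
\label{sec:thh}

Write $T=\THH(j;H)$ and $T_*=\pi_*T=H^j_*\THH(j)$. To apply \eqref{eq:les} to
$\THH(j)$ we need the ring $T_*$ and its derivation $\theta$.

\subsection{Computing with $H\F_p$ coefficients}
Let $R$ be $j$ or $\ell$, and let $\bar R$ be the cofiber of the unit $S\to R$.
The skeleta of the cyclic bar construction filter $\THH(R)$ by $R$-modules, with
quotients $R\wedge(\Sigma\bar R)^{\wedge s}$ for $s\ge0$. The augmentation
$\THH(R)\to R$ splits off the $0$-skeleton. The $1$-skeleton therefore gives an
$R$-linear map $R\wedge\Sigma\bar R\to\THH(R)$, and applying $H\wedge_R-$ gives
\[
\sigma\colon H_n\bar R\to\THH_{n+1}(R;H).
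\]
This map is natural for $j\to\ell$. For $R=j$ it commutes with $\theta$, since it
is induced by a map of $j$-modules.

\begin{lem}\label{lem:sigma}
If $H_n\bar\jmath=0$ for $n<k$, then $\sigma\colon H_n\bar\jmath\to T_{n+1}$ is
bijective for $0\le n<2k$. In particular $T_q=0$.
\end{lem}

\begin{proof}
For $s\ge2$, the homology of $(\Sigma\bar\jmath)^{\wedge s}$ vanishes below degree
$2k+2$. This proves the first claim. By (F1) we may take $k=q$, so
$T_q\cong H_{q-1}\bar\jmath=0$.
\end{proof}

\begin{lem}\label{lem:ss}
There is a multiplicative first quadrant spectral sequence
\[
E^2_{s,t}=\THH_s(\ell;H)\otimes H^j_t\ell\ \Longrightarrow\ T_{s+t},
\qquad d^r\colon E^r_{s,t}\to E^r_{s-r,t+r-1}.
\]
Its edge maps are a ring map $H^j_*\ell\to T_*$ and the natural map
$T_*\to\THH_*(\ell;H)$.
\end{lem}

\begin{proof}
For a commutative algebra $R$ mapping to $H$ we have
$\THH(R;H)=H\wedge_{R\wedge R}R\simeq H\wedge_{H\wedge R}H$. Put
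$F=H\wedge_j\ell$ and consider the diagram of commutative $H$-algebras
\begin{equation}\label{eq:pushouts}
\vcenter{\xymatrix@R=1.4pc{
H\wedge j\ar[r]\ar[d]&H\wedge\ell\ar[r]\ar[d]&H\ar[d]\\
H\ar[r]&F\ar[r]\ar[d]&T\ar[d]\\
&H\ar[r]&\THH(\ell;H).
}}
\end{equation}
The upper left square, the upper rectangle and the right rectangle are pushouts.
Hence all three squares are, and $H\wedge_FT\simeq\THH(\ell;H)$.

Now filter $T$ by the spectra $(\tau_{\ge t}F)\wedge_FT$. The filtration is
multiplicative because the Whitehead tower of $F$ is, and its $t$-th stage has no
homotopy below degree $t$. The algebra $F$ acts on the associated graded of its
Whitehead tower through $\tau_{\le0}F=H$. So the associated graded algebra of $T$
is $\bigl(\bigvee_t\Sigma^tH\pi_tF\bigr)\wedge_H(H\wedge_FT)$, whose homotopy ring
is the stated $E^2$-page.
\end{proof}

\begin{prop}\label{prop:T}
There is an isomorphism of rings
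\[
T_*\cong E(\lambda_1',\lambda_2)\otimes P(\mu_2)\otimes\Gamma(\sigma b),
\qquad|\sigma b|=pq,\quad|\lambda_1'|=pq+1,
\]
where $\lambda_2$ and $\mu_2$ map to the classes with these names in
$\THH_*(\ell;H)$.
\end{prop}

\begin{proof}
By (F3) and Proposition \ref{prop:gamma},
\[
E^2=E(\lambda_1,\lambda_2)\otimes P(\mu_2)\otimes\Gamma(x).
\]
Only the rows with $q\mid t$ are nonzero, so the first possible differential is
$d^{q+1}$. The column $\Gamma(x)$ consists of infinite cycles. Since $T_q=0$, the
class $x$ must be hit, which forces
\[
d^{q+1}\lambda_1\doteq x .
\]
The classes $\lambda_2$ and $\mu_2$ are $d^{q+1}$-cycles, because $\THH_*(\ell;H)$
vanishes in degrees $pq$ and $pq+1$.

By the Leibniz rule,
$d^{q+1}(\lambda_1\gamma_k(x))\doteq(k+1)\gamma_{k+1}(x)$. So the homology of
$E(\lambda_1)\otimes\Gamma(x)$ has as a basis the classes $\gamma_{pk}(x)$ and
$\lambda_1\gamma_{pk+p-1}(x)$ for $k\ge0$. Put
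$\lambda_1'=\lambda_1\gamma_{p-1}(x)$ and $\gamma_k(\sigma b)=\gamma_{pk}(x)$. The
congruences $\binom{pk+pl}{pk}\equiv\binom{k+l}{k}$ and
$\binom{pk+p-1}{pk}\equiv1$ modulo $p$ show that, as a ring,
\[
E^{q+2}=E(\lambda_1',\lambda_2)\otimes P(\mu_2)\otimes\Gamma(\sigma b).
\]

The class $\lambda_1'$ lies in column $q+1$, so it supports no longer
differential. A differential on $\lambda_2$ or $\mu_2$ would land above the bottom
row, in total degree $2p^2-2$ or $2p^2-1$. But the classes above the bottom row
have total degree at most $pq+1<2p^2-2$ or at least $2pq>2p^2$. Hence
$E^{q+2}=E^\infty$.

The edge map $\Gamma(x)\to T_*$ is a ring map, so it lifts the subring
$\Gamma(\sigma b)$. Choose any lifts of $\lambda_1'$, $\lambda_2$ and $\mu_2$. As
$T_*$ is graded-commutative and $p$ is odd, we obtain a ring map
$E(\lambda_1',\lambda_2)\otimes P(\mu_2)\otimes\Gamma(\sigma b)\to T_*$. It is an
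isomorphism on associated graded rings, and so it is an isomorphism.
\end{proof}

\subsection{Computing the derivation}
We now use Lemma \ref{lem:sigma} in the other direction. Let $k$ be the least
degree in which $H_*\bar\jmath$ is nonzero; there is one, since $T_*\ne\F_p$. By
the lemma, $k+1$ is the least positive degree in which $T_*$ is nonzero. So
$k=pq-1$, and $2k\ge2p^2$. Thus for $0<n<2p^2$ we have isomorphisms
\begin{equation}\label{eq:Hj}
H_nj\overset{\sigma}{\cong}T_{n+1}\cong
\begin{cases}
\F_p&\text{if }n=pq-1,\ pq,\ 2p^2-2,\ 2p^2-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:theta}
In $T_*$ we have $\theta\lambda_2\doteq\lambda_1'$.
\end{prop}

\begin{proof}
Write $\lambda_2=\sigma y$ with $y\in H_{2p^2-2}j$. The image of $\lambda_2$ in
$\THH_*(\ell;H)$ is nonzero, so the image of $y$ in $H_*\ell$ is nonzero. By (F2)
there is a monomial $a$ in the generators of the Steenrod algebra with
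$\langle a\cdot1,y\rangle\ne0$. The dual of the leftmost factor of $a$ is then
nonzero on $y$. For degree reasons this factor is $\beta$, $P^1$ or $P^p$. But
\[
\beta_*y\in H_{2p^2-3}j=0\qquad\text{and}\qquad P^p_*y\in H_qj=0
\]
by \eqref{eq:Hj}. So $P^1_*y\ne0$. By Lemma \ref{lem:theta} and \eqref{eq:Hj},
$\theta\lambda_2\doteq\sigma P^1_*y$ is a nonzero element of
$T_{pq+1}=\F_p\{\lambda_1'\}$.
\end{proof}

\subsection{The mod $(p,v_1)$ homotopy ring}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call the degree of a class modulo $2p$ its \emph{residue}. In
$T_*=C\otimes E(\lambda_1',\lambda_2)$, the summands $C$ and
$C\lambda_2\lambda_1'$ have residue $0$, the summand $C\lambda_1'$ has residue
$1$, and $C\lambda_2$ has residue $-1$. The derivation $\theta$ raises residues by
$2$. Since $2p\ge6$, it vanishes in residues $0$ and $1$. By Proposition
\ref{prop:theta} and the Leibniz rule, it maps $C\lambda_2$ isomorphically onto
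$C\lambda_1'$. So \eqref{eq:les} gives a short exact sequence
\[
0\to\Sigma^{q-1}Q\xrightarrow{\ \iota\ }V(1)_*\THH(j)\xrightarrow{\ \rho\ }K\to0,
\]
where
\[
K=\ker\theta=C\{1,\lambda_1',\lambda_2\lambda_1'\},\qquad
Q=\coker\theta=T_*/C\lambda_1'=C\{1,\lambda_2,\lambda_2\lambda_1'\}.
\]
The left term lies in residues $-3$ and $-4$, and the right term lies in residues
$0$ and $1$. These four residues are distinct. Hence the sequence splits uniquely,
and we write $V(1)_*\THH(j)=K\oplus\iota Q$.

We compare the product with that of the trivial square-zero extension of the ring
$K$ by the $K$-module $\Sigma^{q-1}Q$. By Lemma \ref{lem:product},
\[
x\cdot\iota(y)=\iota(xy),\qquad\iota(y)\cdot\iota(y')=0
\qquad(x\in K,\ y,y'\in Q).
\]
Let $x,x'\in K$ be homogeneous. Since $\rho$ is multiplicative, their product in
$V(1)_*\THH(j)$ differs from their product in $K$ by an element of $\iota Q$ of
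residue $0$, $1$ or $2$. Such an element is zero unless its residue is $2$ and
$2\equiv-4\pmod{2p}$. So the two products agree, except possibly when $p=3$ and
$x,x'\in C\lambda_1'$. Even then $\lambda_1'\cdot\lambda_1'=0$, by graded
commutativity.

It remains to identify the square-zero extension with $B$. It is free over $C$ on
$1$, $\lambda_1'$, $\lambda_2\lambda_1'$ and the three classes
\[
\alpha_1=\iota(1),\qquad\lambda_2\alpha_1:=-\iota(\lambda_2),\qquad
\lambda_2\lambda_1'\alpha_1:=\iota(\lambda_2\lambda_1').
\]
With this choice of signs, \eqref{eq:products} follows from
$\lambda_1'\lambda_2=-\lambda_2\lambda_1'$. All other products of basis elements
of positive degree vanish, because $\iota Q\cdot\iota Q=0$,
$\iota(\lambda_1')=0$ and $(\lambda_1')^2=\lambda_2^2=0$.
\end{proof}

\subsection{The prime three}
Let $p=3$, so that $q=4$. Here we need two more classical facts. First, the
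product on the mod $3$ Moore spectrum $V(0)$ is not homotopy associative
\cite{To1,To2}. Second, after completion at $3$ we have $\pi_{10}S\cong\Z/3$ and
$\pi_{10}j=0$, and $\pi_{11}S\to\pi_{11}j$ is onto \cite{Ra}.

The Bockstein $\beta\colon H\to\Sigma H$ is $H\Z_3$-linear, and so it is
$j$-linear. It acts on $T_*$ as a derivation of degree $-1$ and commutes with
$\sigma$ up to sign.

\begin{lem}\label{lem:associator}
For homogeneous $x,y,z\in V(1)_*\THH(j)$,
\[
(xy)z-x(yz)=\pm\,\iota(\beta\rho x\cdot\beta\rho y\cdot\beta\rho z),
\]
with a sign that depends only on the parities of the degrees.
\end{lem}

\begin{proof}
The associator of $W$ is $j$-linear, so it corresponds to a map
$a\colon V(1)^{\wedge3}\to W$. This map is zero on the bottom cell. By
\eqref{eq:maps} it comes from $H^3(V(1)^{\wedge3})$, which is spanned by
$\beta1\times\beta1\times\beta1$. So it is enough to show that $a\ne0$.

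The map $u\colon V(0)\to W$ is multiplicative, because by \eqref{eq:maps} a map
$V(0)^{\wedge2}\to W$ is determined on the bottom cell. It is bijective on $\pi_n$
for $n\le3$ and onto on $\pi_4$. Hence composition with $u$ is injective on maps
out of the $3$-dimensional complex $V(0)^{\wedge3}$. If $a$ were zero, $V(0)$
would therefore be homotopy associative.
\end{proof}

\begin{lem}\label{lem:bockstein}
In $T_*$ we have $\beta\lambda_1'\doteq\sigma b$, $\beta\mu_2\doteq\lambda_2$ and
$\beta\gamma_k(\sigma b)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:Hj}, the cofiber of the map from the $3$-complete sphere to $j$ has
no homotopy below degree $11$. By the facts just recalled, its $\pi_{11}$ is
$\Z/3$. By the Hurewicz theorem, $\beta_*\colon H_{12}j\to H_{11}j$ is nonzero.
Applying $\sigma$ gives the first formula.

Write $\mu_2=\sigma y$ with $y\in H_{17}j$. As in Proposition \ref{prop:theta},
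one of $\beta_*y$, $P^1_*y$ and $P^3_*y$ is nonzero. The last two lie in
$H_{13}j=0$ and $H_5j=0$. This gives the second formula.

Finally, the upper two squares of \eqref{eq:pushouts} can be formed with $H\Z_3$
in place of $H$. So $F\to T$ is the mod $3$ reduction of a map of $H\Z_3$-modules,
and it commutes with $\beta$. The classes $\gamma_k(\sigma b)$ come from $\pi_*F$,
which is concentrated in even degrees. This gives the third formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Put $[c,c']=(c\lambda_1')\cdot(c'\lambda_1')$ and
$\omega=(\sigma b)^2\lambda_2\alpha_1$. The class $\omega$ is nonzero, since
$(\sigma b)^2=2\gamma_2(\sigma b)$. By Lemma \ref{lem:bockstein}, $\beta$ acts on
$C$ as $\pm\lambda_2\partial$. As $\lambda_2^2=0$, Lemma \ref{lem:associator} for
the triple $(c\lambda_1',\lambda_1',c')$ reads
\[
[c,1]\,c'-[c,c']=\epsilon\,c\,\partial c'\,\omega ,
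\]
with a sign $\epsilon$ independent of $c$ and $c'$. Taking $c=1$ and using
$[1,1]=0$ gives $[1,c']=-\epsilon\,\partial c'\,\omega$. By graded commutativity,
$[c,1]=\epsilon\,\partial c\,\omega$. Substituting this into the displayed
equation proves the formula. In particular
$\lambda_1'\cdot(\lambda_1'\cdot\mu_2)=-\epsilon\,\omega\ne0$.
\end{proof}

\begin{rem}
The products in Theorem \ref{thm:three} lie in the square-zero ideal $\ker\rho$.
So at $p=3$ the ring $B$ is the associated graded ring of $V(1)_*\THH(j)$ with
respect to this ideal.
\end{rem}

\end{document}
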